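# One estimate for weak–strong uniqueness and convergence in compressible MHD

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and She proved weak–strong uniqueness for dissipative weak solutions of the compressible MHD system, and convergence of stable, consistent approximations, for every adiabatic exponent γ > 1. We give an elementary, self-contained proof. A single estimate yields both uniqueness and convergence to the classical solution. This convergence is strong, and its proof uses no subsequences and no defect measures. Convergence to a dissipative weak solution follows from the Arzelà–Ascoli theorem and convexity. That last statement needs a condition on time oscillations which the original proof uses tacitly. We show by example that it is false without the condition.

## 1. Introduction

Let $d\in\{2,3\}$ and $Q=(0,T)\times\Omega$. We consider

$$
\begin{aligned}
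&\partial_t\varrho+\operatorname{div}(\varrho u)=0,\\
&\partial_t(\varrho u)+\operatorname{div}(\varrho u\otimes u)+\nabla p(\varrho)=\operatorname{div}S(\nabla u)+\operatorname{curl}B\times B,\\
&\partial_tB=\operatorname{curl}(u\times B-\alpha\operatorname{curl}B),\qquad \operatorname{div}B=0,
\end{aligned}\tag{1}
$$

where

$$p(\varrho)=a\varrho^\gamma,\qquad S(G)=\mu\big(G+G^{\mathsf T}-\tfrac2d(\operatorname{tr}G)I\big)+\lambda(\operatorname{tr}G)I,$$

with $a,\mu,\alpha>0$, $\lambda\ge0$ and $\gamma>1$. Either $\Omega$ is the flat torus, or it is a bounded Lipschitz domain and $u=0$, $B\times n=0$ on $\partial\Omega$. For $d=2$, curls and cross products are taken in $\mathbb R^3$.

### Previous results

Li and She [1, Theorems 2.4 and 2.5] state three results.

- **A.** A dissipative weak (DW) solution coincides with a classical solution having the same data.
- **B.** A consistent approximation converges weakly to the classical solution, if there is one.
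- **C.** In general, a subsequence of a consistent approximation converges weakly to a DW solution.

Their proof, repeated in [2], follows the Navier–Stokes theory of [3, 4, 5]. For A they derive a general relative energy inequality and reduce it by a computation for which they refer to [4]. They then split the density range with three cut-offs and use a generalized Korn inequality. For C they quote a compensated compactness lemma from [6], which rests on the div–curl lemma, and a Young measure lemma from [4]. They deduce B from A and C.

I know of no other proof for general consistent approximations of (1). For particular schemes, the relative energy gives error estimates from quantitative consistency bounds: see [7] for Navier–Stokes and [8] for MHD.

### What is new

1. One estimate (Proposition 4), valid for fields that need not solve any equation, gives A and B in a few lines each. Thus B no longer depends on A or C, and it comes with strong convergence.
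2. Factoring $\varrho-r$ as a difference of squares replaces the density cut-offs.
3. One Fourier inequality supplies both the Korn–Poincaré inequality and the spatial compactness needed for C, under both boundary conditions. Neither the div–curl lemma nor Young measures are used.
4. Statement C, read literally, is false (Section 7). We prove it under condition (T) below, which is weaker than the time-derivative hypothesis of the lemma invoked in [1]. Statements A and B do not need (T).

Conventions that [1] leaves implicit are spelled out in Section 2. The application in [1] to two particular schemes is not revisited.

The relative energy method goes back to Dafermos [9] and DiPerna. Comparing residuals with the energy deficit is close in spirit to [10]. Lemma 2 is an analogue of the classical bound of the Hellinger distance by relative entropy. Section 6 uses a variant of Lions' argument for products [11, Lemma 5.1], with velocity truncation and a positive Reynolds defect as in [6].

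## 2. Definitions and statements

Write $\|\cdot\|$ for the norm of $L^2(\Omega)$, and put

$$H=\frac{p}{\gamma-1},\qquad q(G,J)=S(G):G+\alpha|J|^2 .$$

The linear map $S$ is symmetric and nonnegative, so $|S(G)|^2+|J|^2\le Cq(G,J)$. Fix data $(\varrho_0,m_0,B_0)$ of finite energy

$$E_0=\int_\Omega\Big(\frac{|m_0|^2}{2\varrho_0}+H(\varrho_0)+\frac12|B_0|^2\Big).$$

A **state** is a tuple $(\varrho,u,B,G,J)$ with $\varrho\ge0$, with $u,G,J\in L^2(Q)$, and with essentially bounded energy

$$E(t)=\int_\Omega\big(\tfrac12\varrho|u|^2+H(\varrho)+\tfrac12|B|^2\big).$$

Here $G$ and $J$ stand for the exact or discrete versions of $\nabla u$ and $\operatorname{curl}B$. The **energy deficit** is

$$\delta(t)=E_0-E(t)-\int_0^t\!\!\int_\Omega q(G,J).$$

Test functions belong to $C^1(\overline Q)$ and vanish near $t=T$. The **residuals** of a state are

$$
\begin{aligned}
R_1[\varphi]&=\int_Q(\varrho\,\partial_t\varphi+\varrho u\cdot\nabla\varphi)+\int_\Omega\varrho_0\varphi(0),\\
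R_2[V]&=\int_Q\Big(\varrho u\cdot\partial_tV+\big(\varrho u\otimes u+p(\varrho)I-S(G)\big):\nabla V+(J\times B)\cdot V\Big)+\int_\Omega m_0\cdot V(0),\\
R_3[W]&=\int_Q\big(B\cdot\partial_tW+(u\times B-\alpha J)\cdot\operatorname{curl}W\big)+\int_\Omega B_0\cdot W(0),\\
R_4[\Phi]&=\int_Q(G:\Phi+u\cdot\operatorname{div}\Phi),\qquad
R_5[\Psi]=\int_Q(J\cdot\Psi-B\cdot\operatorname{curl}\Psi).
\end{aligned}
$$

In the periodic case let $\mathbb T=\Omega$. Otherwise let $\mathbb T$ be a large flat torus containing $\overline\Omega$, and extend fields by zero. Put

$$\kappa(t)=\|\nabla u(t)-G(t)\|_{H^{-1}(\mathbb T)} .$$

Extending $\Phi$ to $\mathbb T$ gives $|R_4[\Phi]|\le C_\Phi\|\kappa\|_{L^2(0,T)}$.

### Dissipative weak solutions

A **DW solution** is a state with $G=\nabla u$ and $J=\operatorname{curl}B$ that satisfies the boundary conditions, so that $\kappa=0$ and $R_4=R_5=0$. In addition, $\int_\Omega B\cdot\nabla\varphi=0$ for $\varphi\in C^1(\overline\Omega)$ and a.e. $t$, and there are defects

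$$\mu_c\in L^\infty(0,T;\mathcal M),\quad \mu_B\in L^2(0,T;\mathcal M),\quad \mathfrak D\in L^\infty(0,T;\mathcal M^+),\quad \mathfrak C\in\mathcal M^+(\overline Q)$$

such that (2)–(4) hold. Here $\mathcal M$ denotes measures on $\overline\Omega$; $\mu_c$ is symmetric-matrix valued and $\mu_B$ is vector valued. We regard all four as measures on $\overline Q$ and write $\langle\cdot,\cdot\rangle$ for integration.

For all $\varphi$, all $V$ vanishing near $\partial\Omega$, and all $W$ with $W\times n=0$ on $\partial\Omega$,

$$R_1[\varphi]=0,\qquad R_2[V]=-\langle\mu_c,\nabla V\rangle-\langle\mu_B,V\rangle,\qquad R_3[W]=0.\tag{2}$$

For a.e. $\tau$,

$$\delta(\tau)\ge\mathfrak D(\tau)(\overline\Omega)+\mathfrak C([0,\tau]\times\overline\Omega).\tag{3}$$

For all $\epsilon>0$ and $0\le\psi\in C[0,T]$,

$$\langle|\mu_c|,\psi\rangle\le C\langle\mathfrak D,\psi\rangle,\qquad
\langle|\mu_B|,\psi\rangle\le \frac C\epsilon\langle\mathfrak D,\psi\rangle+C\epsilon\langle\mathfrak C,\psi\rangle.\tag{4}$$

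This is [1, Definition 2.1], where (2) is written on $(0,\tau)$ for a.e. $\tau$. The two forms are equivalent. In one direction, take $\tau$ near $T$. In the other, multiply the test function by cut-offs tending to $1_{[0,\tau]}$, with $\tau$ a Lebesgue point of $t\mapsto(\varrho,\varrho u,B)(t)\in L^1(\Omega)$.

### Consistent approximations

A **consistent approximation** is a sequence of states, with $G_h=\nabla_hu_h$ and $J_h=\operatorname{curl}_hB_h$, that has the following properties as $h\to0$.

- *Stability:* $\delta_h\ge-o(1)$, uniformly in time.
- *Consistency:* $R_{1,h}[\varphi],R_{2,h}[V],R_{3,h}[W]\to0$ for smooth test functions, with $V,W$ vanishing near $\partial\Omega$. Also $\int_\Omega B_h\cdot\nabla\varphi\to0$ for smooth $\varphi$ and a.e. $t$.
- *Compatibility:* $\kappa_h\to0$ in $L^2(0,T)$, and $R_{5,h}[\Psi]\to0$ for smooth $\Psi$.
- *Mass (periodic case only):* $\int_\Omega\varrho_h(t)\ge c>0$.

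The first two items are those of [1, Definition 2.3], with the understanding that the discrete initial data converge weakly to the given data and their energies converge to $E_0$. The last follows from conservation of a positive mass, which [1, §1] expects of a scheme.

The third item is the meaning we give to "compatible" operators, for which [1] refers to [5]. It reflects standard properties of the operators used there. For Nédélec elements $R_5=0$. For Crouzeix–Raviart elements, and for difference quotients on a uniform periodic grid, $\kappa_h\le Ch\|G_h\|$.

**Projected velocities.** The definition in [1] also allows a piecewise constant projection $v_h=\Pi_hu_h$, with $\|u_h-v_h\|\le h\|G_h\|$, in the energy and the momentum. The convective fluxes are then $\varrho_hu_h$ and $\varrho_hv_h\otimes u_h$. We understand this as in [1, §4.2]: $\Pi_h$ is the cell average on a quasi-uniform mesh of size $h$, $\varrho_h$ is constant on cells, and $G_h$ is bounded in $L^2(Q)$.

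Then $(\varrho_h,v_h,B_h,G_h,J_h)$ is a consistent approximation in the above sense. Indeed, $u_h-v_h\to0$ in $L^2(Q)$, which handles $\kappa_h$ and $u_h\times B_h$. If $c_h$ is $\varrho_h$ or a component of $\varrho_hv_h$, and $g$ is smooth, then

$$\Big|\int_\Omega c_h(u_h-v_h)g\Big|=\Big|\int_\Omega c_h(u_h-v_h)(g-\Pi_hg)\Big|\le Ch^2\|c_h\|\|G_h\|\le Ch^{2-d/2}\|c_h\|_{L^1}\|G_h\|.$$

This tends to zero in $L^2(0,T)$, which handles the convective fluxes. So this case needs no separate treatment.

### The theorems

A **classical solution** is a solution $(r,U,b)$ of (1) and the boundary conditions with $r\in C^1(\overline Q)$, $U,b\in C^2(\overline Q)$ and $(r,rU,b)(0)=(\varrho_0,m_0,B_0)$, where $\varrho_0>0$ on $\overline\Omega$. Integration along characteristics gives $\min r>0$.

**Theorem A.** *If a classical solution exists, every DW solution equals it, and $\mu_c,\mu_B,\mathfrak D,\mathfrak C$ vanish on $[0,T)\times\overline\Omega$.*

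(The definition leaves $\mathfrak C$ unrestricted on $\{t=T\}$.)

**Theorem B.** *If a classical solution exists, every consistent approximation satisfies*

$$\varrho_h\overset{*}{\rightharpoonup}\varrho\ \text{ in }L^\infty(0,T;L^\gamma),\qquad u_h\rightharpoonup u\ \text{ in }L^2(Q),\qquad B_h\overset{*}{\rightharpoonup}B\ \text{ in }L^\infty(0,T;L^2)\tag{5}$$

*with $(\varrho,u,B)=(r,U,b)$. Moreover, $\varrho_h\to r$ in $L^\gamma(Q)$, $B_h\to b$ in $L^2(Q)$, and $u_h\to U$ in $L^2((0,T')\times\Omega)$ for every $T'<T$.*

**Theorem C.** *Suppose a consistent approximation satisfies*

> **(T)** *for each $\varphi\in C_c^\infty(\Omega)$, the functions $t\mapsto\int_\Omega\varrho_h\varphi$ and $t\mapsto\int_\Omega B_h\varphi$ form precompact sequences in $L^1(0,T)$.*

*Then a subsequence converges as in (5) to a DW solution.*

Condition (T) holds if the continuity and induction equations are consistent on almost every interval $(0,\tau)$. In that case these functions are bounded in $H^1(0,T)$ up to errors that tend to zero boundedly a.e.

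The proof in [1] also needs (T). The lemma it invokes (Lemma 8.1 in the arXiv version of [6]) assumes that the time derivative is the divergence of a bounded sequence in some $L^s$, plus a precompact sequence in some $W^{-1,z}$, with $s,z>1$. Testing that assumption with $\varphi(x)$ gives (T).

## 3. Three elementary lemmas

Let $\pi_N$ be the projection onto the Fourier modes $|\xi|<N$, $\xi\in\mathbb Z^d$, on $\mathbb T$.

**Lemma 1.** *Let $w,G\in L^2(\Omega)$ and $\kappa=\|\nabla w-G\|_{H^{-1}(\mathbb T)}$. For $N\ge1$ and $\varrho\ge0$,*

$$\|w-\pi_Nw\|_{L^2(\mathbb T)}\le C\big(N^{-1}\|S(G)\|+\kappa\big),\tag{6}$$

$$\|w\|\le C\big(\|\sqrt\varrho\,w\|+\|S(G)\|+\kappa\big).\tag{7}$$

*In (7), $C$ depends on an upper bound for $\int\varrho^\gamma$ and, in the periodic case, on a positive lower bound for $\int\varrho$.*

*Proof.* For $v\in\mathbb C^d$,

$$S(v\otimes\xi):(\bar v\otimes\xi)=\mu|v|^2|\xi|^2+\big(\lambda+\mu(1-\tfrac2d)\big)|v\cdot\xi|^2,$$

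and hence

$$\mu|v||\xi|\le|S(v\otimes\xi)|.\tag{8}$$

Thus $|\xi||\hat w(\xi)|\le C|\widehat{S(G)}(\xi)|+C|\widehat{(\nabla w-G)}(\xi)|$. Divide by $|\xi|$, square, and sum over $|\xi|\ge N$ to get (6).

By (6) with $N=1$, it remains to bound the mean $\pi_1w$. Set $\varrho=1$ on $\mathbb T\setminus\Omega$, where $w=0$. Then

$$|\pi_1w|\int_{\mathbb T}\sqrt\varrho\le\int_{\mathbb T}\sqrt\varrho\,\big(|w|+|w-\pi_1w|\big)\le C\|\sqrt\varrho\,w\|+C\|w-\pi_1w\|_{L^2(\mathbb T)}.$$

If $\Omega\ne\mathbb T$, then $\int_{\mathbb T}\sqrt\varrho\ge|\mathbb T\setminus\Omega|>0$. Otherwise a lower bound follows from Hölder's inequality $\int\varrho\le(\int\sqrt\varrho)^\theta(\int\varrho^\gamma)^{1-\theta}$, where $\theta=\frac{2\gamma-2}{2\gamma-1}$. ∎

**Lemma 2.** *For $\varrho\ge0$ and $r>0$,*

$$P:=p(\varrho)-p(r)-p'(r)(\varrho-r)\ \ge\ a(\gamma-1)r^{\gamma-1}(\sqrt\varrho-\sqrt r)^2 .$$

*Proof.* With $y=\sqrt{\varrho/r}$, the difference of the two sides is $ar^\gamma y\,[\,y^{2\gamma-1}-1-(2\gamma-1)(y-1)\,]$. It is nonnegative by Bernoulli's inequality. ∎

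The third lemma is the usual approximation of test functions.

**Lemma 3.** *Let $V\in C^1(\overline Q)$ vanish on $\partial\Omega$. There are smooth $V_k$, vanishing near $\partial\Omega$, such that $(V_k,\partial_tV_k,\nabla V_k)\to(V,\partial_tV,\nabla V)$ boundedly and pointwise on $[0,T]\times\Omega$. If only $V\times n=0$, the same holds with $\operatorname{curl}$ in place of $\nabla$.*

*Proof.* The boundary condition says that extension by zero commutes with $\nabla$, respectively $\operatorname{curl}$. Extend $V$ in time as a $C^1$ function, localize by a partition of unity, translate each boundary piece into $\Omega$, and mollify. These operations keep the stated quantities bounded, and continuity gives convergence at interior points. They also preserve vanishing near $t=T$. ∎

## 4. The estimate

Call a state **$M$-bounded** if $E(t)$, $\int_Qq(G,J)$ and $\int_0^T\kappa^2$ are at most $M$ and, in the periodic case, $\int_\Omega\varrho(t)\ge1/M$. By (7) and Hölder's inequality, for such states

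$$u,\ B,\ S(G),\ J\ \text{ are bounded in }L^2(Q),\qquad \varrho,\ \varrho u\ \text{ are bounded in }L^s(Q),\quad s=\tfrac{2\gamma}{\gamma+1}>1.\tag{9}$$

Let $(r,U,b)$ be a classical solution. Write $D_v=\partial_t+v\cdot\nabla$ and set

$$j=\operatorname{curl}b,\quad \Sigma=S(\nabla U),\quad F=\alpha j-U\times b,\quad f=D_UU+\nabla H'(r),\quad \chi=H'(r)-\tfrac12|U|^2 .$$

Then (1) reads

$$D_Ur=-r\operatorname{div}U,\qquad rf=\operatorname{div}\Sigma+j\times b,\qquad\partial_tb=-\operatorname{curl}F.\tag{10}$$

Fix approximations $U_k,b_k$ from Lemma 3, and smooth $\chi_k\to\chi$ in $C^1(\overline Q)$. Given a state, put

$$w=u-U,\qquad\beta=B-b,\qquad G'=G-\nabla U,\qquad J'=J-j,$$

$$e=\tfrac12\varrho|w|^2+\frac P{\gamma-1}+\tfrac12|\beta|^2,\qquad \mathcal E(t)=\int_\Omega e,\qquad\mathcal Q(t)=\int_\Omega q(G',J').$$

**Proposition 4.** *For every $M$ there is $L>0$ with the following property. Let $\psi\in C_c^\infty([0,T))$ satisfy $0\le\psi\le1$ and $-\psi'\ge L\psi$. Then every $M$-bounded state satisfies*

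$$
\begin{aligned}
\int_0^T\psi\big(\mathcal E+\tfrac12\mathcal Q\big)-\int_0^T\psi'\delta\ \le\ &R_1[\psi\chi_k]+R_2[\psi U_k]+R_3[\psi b_k]\\
&-R_4[\psi\Sigma]-R_5[\psi F]+\int_0^T\kappa^2+\omega_k,
\end{aligned}\tag{11}
$$

*where $\omega_k\to0$ as $k\to\infty$. The numbers $\omega_k$ depend on $M$ and $\psi$, but not on the state.*

*Proof.* **Step 1: an identity.** Since $rH'(r)-H(r)=p(r)$,

$$\mathcal E=E+\int_\Omega\big(-\varrho\chi-\varrho u\cdot U-B\cdot b+p(r)+\tfrac12|b|^2\big).$$

Multiply by $-\psi'$, integrate, and insert the definitions of $\delta,R_1,R_2,R_3$. The terms at $t=0$ cancel because the data agree. This leaves

$$-\int_0^T\psi'(\mathcal E+\delta)+\int_Q\psi(X+Y+Z)=R_1[\psi\chi]+R_2[\psi U]+R_3[\psi b],$$

where

$$
\begin{aligned}
X&=\varrho D_u\chi+\varrho u\cdot D_uU+p(\varrho)\operatorname{div}U-\partial_tp(r),\\
Y&=S(G):G',\\
Z&=\alpha J\cdot J'+(J\times B)\cdot U+(u\times B)\cdot j+\beta\cdot\partial_tb .
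\end{aligned}
$$

We have $D_u\chi+u\cdot D_uU=D_uH'(r)+w\cdot D_uU$ and $D_u=D_U+w\cdot\nabla$. The first equation in (10) gives

$$D_UH'(r)=-p'(r)\operatorname{div}U,\qquad -\partial_tp(r)=\operatorname{div}(p(r)U)+\big(rp'(r)-p(r)\big)\operatorname{div}U.$$

The two triple products in $Z$ add up to $j\cdot(w\times B)-J'\cdot(U\times B)$. Substituting $B=b+\beta$ there, we obtain

$$
\begin{aligned}
X&=(\varrho w\otimes w+PI):\nabla U+\varrho w\cdot f+\operatorname{div}(p(r)U),\\
Y&=S(G'):G'+G':\Sigma,\\
Z&=\alpha|J'|^2+j\cdot(w\times\beta)-J'\cdot(U\times\beta)-w\cdot(j\times b)+J'\cdot F-\beta\cdot\operatorname{curl}F .
\end{aligned}
$$

Now use $j\times b=rf-\operatorname{div}\Sigma$. By the boundary conditions, $\operatorname{div}(p(r)U)$ integrates to zero, and $R_4,R_5$ vanish for the classical solution. Therefore

$$-\int_0^T\psi'(\mathcal E+\delta)+\int_0^T\psi\mathcal Q+\int_Q\psi\mathcal N=R_1[\psi\chi]+R_2[\psi U]+R_3[\psi b]-R_4[\psi\Sigma]-R_5[\psi F],\tag{12}$$

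with

$$\mathcal N=(\varrho w\otimes w+PI):\nabla U+(\varrho-r)w\cdot f+j\cdot(w\times\beta)-J'\cdot(U\times\beta).$$

**Step 2: the remainder.** Put $\Lambda=e+\sqrt e\,(|w|+|J'|)$. By Lemma 2,

$$|\varrho-r||w|=|\sqrt\varrho-\sqrt r|\,\big(\sqrt\varrho\,|w|+\sqrt r\,|w|\big)\le C\sqrt e\,\big(\sqrt e+|w|\big).$$

Hence $|\mathcal N|\le C\Lambda$.

**Step 3: admissible test functions.** Replace $(\chi,U,b)$ by $(\chi_k,U_k,b_k)$ in $R_1,R_2,R_3$. This changes the right side of (12) by at most $C\int_Q\psi\Lambda+\omega_k$, with $C$ independent of $k$ and $\psi$.

To see this, note that Lemma 2 gives $\varrho\le C(1+e)$, so

$$\varrho|u|^2+p(\varrho)+(|u|+|J|)|B|\le C\Lambda+C(1+|u|+|B|+|J|).$$

The corresponding nonlinear terms are multiplied by $\psi$ and by one of $\nabla(U-U_k)$, $U-U_k$, $\operatorname{curl}(b-b_k)$. These factors are uniformly bounded, so the part $C\Lambda$ contributes at most $C\int_Q\psi\Lambda$. By (9), every remaining space-time term pairs a function bounded in $L^s(Q)$ with a factor that is independent of the state and tends to zero in $L^{s'}(Q)$. The initial terms tend to zero by dominated convergence.

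**Step 4: absorption.** The pair $(w,G')$ has the same $\kappa$ as $(u,G)$, because $U$ vanishes on $\partial\Omega$. So (7) gives

$$\|w\|+\|J'\|\le C\big(\mathcal E^{1/2}+\mathcal Q^{1/2}+\kappa\big).$$

By the Cauchy–Schwarz and Young inequalities, the terms from Steps 2 and 3 satisfy

$$C\int_\Omega\Lambda\le C_1\mathcal E+\tfrac12\mathcal Q+\kappa^2,$$

with $C_1$ independent of $k$ and $\psi$. Taking $L=C_1+1$ gives (11). ∎

## 5. Proofs of Theorems A and B

Fix $T'<T$ and a nonincreasing $\zeta\in C_c^\infty([0,T))$ equal to $1$ on $[0,T']$. Take $\psi=e^{-Kt}\zeta(t)$ with $K\ge L$, so that $-\psi'\ge K\psi$.

**Proof of Theorem A.** A DW solution conserves mass, so it is $M$-bounded for some $M$. (In particular $u\in L^2(Q)$, which [1] does not list, follows from (7).) By (2), the right side of (11) is $R_2[\psi U_k]+\omega_k$. By (2) and (4), with $\epsilon$ small,

$$|R_2[\psi U_k]|\le C\langle|\mu_c|+|\mu_B|,\psi\rangle\le C_2\langle\mathfrak D,\psi\rangle+\tfrac12\langle\mathfrak C,\psi\rangle,$$

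where $C_2$ is independent of $k$ and $K$. By (3) and Fubini's theorem,

$$-\int_0^T\psi'\delta\ge K\langle\mathfrak D,\psi\rangle+\langle\mathfrak C,\psi\rangle .$$

Choose $K\ge C_2+1$ and let $k\to\infty$ in (11):

$$\int_0^T\psi\mathcal E+\langle\mathfrak D,\psi\rangle+\tfrac12\langle\mathfrak C,\psi\rangle\le0 .$$

Since $T'$ is arbitrary, $\mathcal E$, $\mathfrak D$ and $\mathfrak C$ vanish for $t<T$. Thus $\varrho=r>0$, $u=U$ and $B=b$. Finally, (4) gives $\mu_c=0$ and $\mu_B=0$. ∎

**Proof of Theorem B.** For small $h$ the states are $M$-bounded with a common $M$. In (11), let first $h\to0$ and then $k\to\infty$. All five residuals tend to zero; for $R_5$, approximate $F$ in $C^1$ by smooth fields and use (9). Also $\int\kappa_h^2\to0$ and $-\int\psi'\delta_h\ge-o(1)$. Hence

$$\int_0^{T'}(\mathcal E_h+\mathcal Q_h)\to0\qquad\text{for every }T'<T.$$

By (7), $u_h\to U$ in $L^2((0,T')\times\Omega)$. Since $\mathcal E_h$ is uniformly bounded, $e_h\to0$ in $L^1(Q)$. So $B_h\to b$ in $L^2(Q)$, and $\varrho_h\to r$ in measure by Lemma 2. The bound $\varrho_h^\gamma\le C(1+e_h)$ upgrades this to convergence in $L^\gamma(Q)$. The energy bound and (9) now give (5). ∎

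## 6. Proof of Theorem C

**Step 1: weak limits.** By the energy bound and (9), along a subsequence we have (5), $\varrho_hu_h\rightharpoonup m$ in $L^s(Q)$, and $J_h\rightharpoonup J$ in $L^2(Q)$.

Compatibility gives $R_5=0$ in the limit, that is, $J=\operatorname{curl}B$ and $B\times n=0$. It also gives $S(G_h)\rightharpoonup S(\nabla u)$ in $L^2((0,T)\times\mathbb T)$. By (8), the zero extension of $u$ lies in $L^2(0,T;H^1(\mathbb T))$, so $u$ satisfies its boundary condition.

**Step 2: the two products.** By (T) and a diagonal argument, we may assume that $\varrho_h(t)\rightharpoonup\varrho(t)$ in $L^\gamma$ and $B_h(t)\rightharpoonup B(t)$ in $L^2$ for a.e. $t$. By Arzelà–Ascoli, this convergence is uniform over the unit ball of $\operatorname{Lip}(\overline\Omega)$. Dominated convergence in $t$ then gives

$$\int_Q(\varrho_h-\varrho)g_h\to0,\qquad\int_Q(B_h-B)g_h\to0\tag{13}$$

whenever $g_h$ is bounded in $L^2(0,T;\operatorname{Lip}(\overline\Omega))$.

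For fixed $N$, the sequence $\pi_Nu_h$ is bounded in that space. By (6),

$$\limsup_{h\to0}\|u_h-\pi_Nu_h\|_{L^2(Q)}\le C/N .$$

Apply (13) to the components of $\varphi\,\pi_Nu_h$, with $\varphi$ smooth, and let $N\to\infty$. This gives $u_h\times(B_h-B)\to0$, and hence $u_h\times B_h\to u\times B$, in distributions.

For the density, let $T_\ell$ be the nearest-point projection onto the ball $\{|v|\le\ell\}$. It is 1-Lipschitz, and $|v-T_\ell v|\le|v|^2/\ell$. The difference $T_\ell u_h-T_\ell\pi_Nu_h$ is bounded by $2\ell$ and small in $L^2(Q)$, hence small in $L^{\gamma'}(Q)$. So (13), applied to $\varphi\,T_\ell\pi_Nu_h$, shows that $(\varrho_h-\varrho)T_\ell u_h\to0$ in distributions, and therefore weakly in $L^\gamma(Q)$. Moreover,

$$\int_Q\frac{|\varrho_h-\varrho|}{1+\varrho}\,|u_h-T_\ell u_h|\le\frac1\ell\int_Q(1+\varrho_h)|u_h|^2\le\frac C\ell .$$

Thus $(\varrho_h-\varrho)u_h/(1+\varrho)\rightharpoonup0$ in $L^1(Q)$. By Step 1, its weak limit is $(m-\varrho u)/(1+\varrho)$. Hence $m=\varrho u$.

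**Step 3: the defects.** The functions $p(\varrho)$ and $(m\cdot\xi)^2/\varrho$, for $\xi\in\mathbb R^d$, are convex and lower semicontinuous in $(\varrho,m)$, with the usual extension to $\varrho=0$. So the limit has bounded energy. For the same reason, along a further subsequence, the weak-* limits

$$\mathfrak K=\lim\,(\varrho_hu_h\otimes u_h-\varrho u\otimes u),\qquad\mathfrak P=\lim\,(p(\varrho_h)-p(\varrho)),\qquad\mathfrak M=\lim|B_h-B|^2$$

in $L^\infty(0,T;\mathcal M)$ are nonnegative, $\mathfrak K$ in the sense of matrices. Define

$$\mu_c=\mathfrak K+\mathfrak PI,\qquad\mathfrak D=\tfrac12\operatorname{tr}\mathfrak K+\frac{\mathfrak P}{\gamma-1}+\tfrac12\mathfrak M,$$

$$\mu_B=\lim\,(J_h-J)\times(B_h-B),\qquad\mathfrak C=\lim q(G_h-\nabla u,\,J_h-J).$$

The last two limits are taken weakly-* in $L^2(0,T;\mathcal M)$ and $\mathcal M(\overline Q)$. Positivity and Young's inequality give

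$$|\mu_c|\le\operatorname{tr}\mu_c\le\max\{2,d(\gamma-1)\}\,\mathfrak D,\qquad|\mu_B|\le\frac1{2\epsilon}\mathfrak D+\frac\epsilon\alpha\mathfrak C,$$

which implies (4).

**Step 4: the limit equations.** Expanding the products shows that, as measures,

$$J_h\times B_h\to J\times B+\mu_B,\qquad|B_h|^2\to|B|^2+\mathfrak M,\qquad q(G_h,J_h)\to q(\nabla u,J)+\mathfrak C.$$

Consistency and Step 2 now give (2) for smooth test functions, with $V,W$ vanishing near $\partial\Omega$. General $\varphi$ and $V$ follow by $C^1$ approximation, and general $W$ by Lemma 3 and dominated convergence. The divergence constraint is linear and passes to the limit.

Finally, for $0\le\theta\in C_c(0,T)$, stability gives

$$0\le\lim_{h\to0}\int_0^T\theta\,\delta_h=\int_0^T\theta(\tau)\Big(\delta(\tau)-\mathfrak D(\tau)(\overline\Omega)-\mathfrak C([0,\tau]\times\overline\Omega)\Big)\,d\tau .$$

This is (3). ∎

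## 7. Condition (T) cannot be omitted

This section is not used in the proofs above. It shows that [1, Theorem 2.5(1)] needs a hypothesis beyond those printed there.

**Proposition 5.** *On the torus, for $p(\varrho)=\varrho^2$, suitable viscosities and small $T$, there is a consistent approximation whose weak limit violates the continuity equation. It has exact initial data, exact spatial derivatives, conserved mass, and density bounded away from zero.*

*Proof.* Take $B=0$ and $\lambda+2\mu(1-1/d)=1$. All fields depend only on $t$ and $x=x_1$, and velocities point along $e_1$. The system becomes

$$\varrho_t+(\varrho u)_x=0,\qquad(\varrho u)_t+(\varrho u^2+\varrho^2)_x=u_{xx}.$$

Let $m_0=0$ and $\varrho_0=2+\sum_{n\ge1}n^{-2}\cos(2^n\pi x)>0$. The heat semigroup $K_s=e^{s\partial_x^2}$ satisfies $\|\partial_x^iK_sv\|_\infty\le C_is^{-i/2}\|v\|_\infty$. Put $z=K_{t^3}\varrho_0$. Keeping the first term with $4^nt^3\ge1$ in Parseval's identity gives, for small $t$,

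$$\int\varrho_0^2-\int z^2=\tfrac12\sum_{n\ge1} n^{-4}\big(1-e^{-2\pi^24^nt^3}\big)\ge c\,|\log t|^{-4}.\tag{14}$$

*The mean fields.* Define $g=K_{\sqrt t}(z^2)$ and

$$u=-\int_0^{\sqrt t}\partial_xK_s(z(t)^2)\,ds,\qquad m=-3t^2z_x-\int_0^tg_x(t')\,dt',\qquad\varrho=z+\int_0^t(t-t')g_{xx}(t')\,dt' .$$

These fields are $C^1$ for $t>0$, and $u_x=z^2-g$. Direct differentiation gives

$$\varrho_t+m_x=0,\qquad m_t+\big(z^2+(3t^2z)_t\big)_x=u_{xx}.\tag{15}$$

The semigroup bounds give, uniformly in $x$,

$$u=O(t^{1/4}),\quad u_x=O(1),\quad m=O(t^{1/2}),\quad\varrho-z=O(t^{3/2}),\quad(3t^2z)_t=O(t).$$

The fields $z,\varrho$ are even in $x$, and $u,m$ are odd.

*The oscillations.* Put $\eta=t^{1/8}$ and $y=(m-\varrho u)/\eta=O(t^{1/8})$. Then

$$\Gamma:=\varrho(u^2+\eta^2)+2u\eta y+\varrho^2+y^2=z^2+O(t^{1/4}).$$

For a large constant $A$ we may therefore define

$$\theta=\operatorname{sgn}(\sin2\pi x)\,\big(z^2+(3t^2z)_t+At^{1/4}-\Gamma\big)^{1/2}=O(t^{1/8}).$$

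With $\sigma_h=\operatorname{sgn}\sin(t/h)$ and $\tilde\sigma_h=\operatorname{sgn}\cos(t/h)$, set

$$\varrho_h=\varrho+\sigma_hy+\tilde\sigma_h\theta,\qquad u_h=u+\sigma_h\eta .$$

Since $y$ and $\theta$ are odd, mass is conserved. For small $T$, $\varrho_h$ is bounded away from zero.

The functions $\sigma_h$, $\tilde\sigma_h$ and $\sigma_h\tilde\sigma_h$ tend weakly to zero. Hence

$$\varrho_h\rightharpoonup\varrho,\qquad u_h\rightharpoonup u,\qquad\varrho_hu_h\rightharpoonup m,\qquad\varrho_hu_h^2+\varrho_h^2\rightharpoonup\Gamma+\theta^2=z^2+(3t^2z)_t+At^{1/4}.$$

So (15) gives consistency. By (14), for small $T$,

$$E_h(t)+\int_0^t\!\!\int(\partial_xu_h)^2=\int z^2+O(t^{1/8})\le\int\varrho_0^2=E_0,$$

which is stability.

*The limit.* If $\varrho_t+(\varrho u)_x=0$, then $\frac d{dt}\int\varrho^2=-\int\varrho^2u_x=O(1)$. This gives $\int\varrho_0^2-\int z^2=O(t)$, contradicting (14). ∎
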